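\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{lema}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{colo}{Corollary}
\theoremstyle{definition}
\newtheorem{rema}{Remark}
\newtheorem{exam}{Example}

\def\va{\varepsilon}
\def\E{\mathbf{E}}
\def\P{\mathbf{P}}
\def\ls{\leqslant}
\def\gs{\geqslant}
\def\wt{\widetilde}
\def\Lip{\mathrm{Lip}}
\def\diam{\mathrm{diam}}

\begin{document}
\title{\bf H\"older continuity of random processes:\\ the exact condition on the Young functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find all pairs of Young functions $(\varphi,\psi)$ such that, on every compact metric space with a probability measure $m$, processes with $\psi$-bounded increments are H\"older continuous with respect to the minorizing metric $\tau_{m,\varphi}$. The necessary and sufficient condition is that for some $\lambda>0$
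$$
\int_1^\infty\frac{\varphi(x)}{\wt\psi(\lambda x)}\,\frac{dx}{x}\ls 1,\qquad\mbox{where}\quad
\wt\psi(x)=\exp\Big(\frac1x\int_0^x\log_+\psi(y)\,dy\Big).
$$
The least such $\lambda$ is the best constant up to a universal factor, and the same formula gives all worst case quantiles of the H\"older norm. This determines the exact range of the theorems of Kwapie\'n and Rosi\'nski and of Bednorz. The regularity assumption in the latter is not necessary, but it cannot simply be deleted.
\end{abstract}

\section{Introduction}

By a Young function we mean a convex function $\psi:[0,\infty)\to[0,\infty)$ which vanishes at $0$ and tends to infinity. It is normalized if $\psi(1)=1$. The letters $\varphi,\psi$ always stand for normalized Young functions. We use without comment that $\psi(cx)\gs c\psi(x)$ and $\psi^{-1}(cx)\ls c\psi^{-1}(x)$ for $c\gs1$, $x>0$. We write $\psi\in\nabla'$ if for some $r\gs1$
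\begin{equation}\tag{$\nabla'$}
\psi(x)\psi(y)\ls\psi(rxy)\quad\mbox{for } x,y\gs1 .
\end{equation}
We put $\psi_+=(\psi-1)_+$ and, for a probability measure $\nu$,
$$
|h|^\nu_\psi:=\inf\Big\{a>0:\ \int\psi(|h|/a)\,d\nu\ls1\Big\}.
$$
Replacing $\psi$ by $\psi_+$ changes this norm by a factor of at most $2$. The letter $A$ denotes a universal constant.

Let $(T,d)$ be a compact metric space, $B(x,\va)$ its closed balls, and $m$ a Borel probability measure on $T$. The minorizing metric is
$$
\tau(s,t)=\tau_{m,\varphi}(s,t):=\max_{x\in\{s,t\}}\int_0^{d(s,t)}\varphi^{-1}\Big(\frac1{m(B(x,\va))}\Big)d\va .
$$
For a real function $f$ on $T$ let, with the convention $0/0=0$,
$$
f^d(s,t):=\frac{|f(s)-f(t)|}{d(s,t)},\qquad \|f\|_\tau:=\sup_{s,t\in T}\frac{|f(s)-f(t)|}{\tau(s,t)} .
$$
A process $X(t)$, $t\in T$, has $\psi$-bounded increments if $\E\psi(X^d(s,t))\ls1$ for all $s,t$. For a process, $\|X\|_\tau$ means the essential (lattice) supremum of the above ratios. Our upper bounds also hold for the ordinary supremum if $X$ has continuous paths, and for a suitable modification of $X$ in general (Remark \ref{r:mod}).

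Minorizing metrics were introduced by Kwapie\'n and Rosi\'nski \cite{KR}, in a development of the Garsia--Rodemich--Rumsey lemma \cite{GRR}. They bounded $\|X\|_\tau$ when $\psi=\varphi$ and $\varphi(x)^2\ls\varphi(rx)$ for large $x$. See \cite{Xu} for a recent discussion in the Gaussian case. The most general result known to us is Theorem 1 of Bednorz \cite{B}. It gives the inequalities (\ref{e:main}) and (\ref{e:modular}) below, with some $K=K(\varphi,\psi)$, under two assumptions:
\begin{align}
&\mbox{for some $R>1$ the sequence $\log\varphi(R^k)$, $k\gs0$, is convex,}\label{e:conv}\\
&\int_1^\infty\frac{\varphi(x)}{\psi(Cx)}\,\frac{dx}x<\infty\quad\mbox{for some } C\gs1 .\label{e:dini}
\end{align}
(In \cite{B} the second one is written as a series.) Our goal is to replace them by a condition which is necessary and sufficient. It involves a geometric mean of $\psi$. For any Young function $\theta$, normalized or not, define
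$$
\wt\theta(x):=\exp\Big(\frac1x\int_0^x\log_+\theta(y)\,dy\Big),\qquad
\kappa(\varphi,\theta):=\inf\Big\{\lambda>0:\int_1^\infty\frac{\varphi(x)}{\wt\theta(\lambda x)}\,\frac{dx}x\ls1\Big\}.
$$
By dominated convergence, $\kappa(\varphi,\theta)$ is finite as soon as the last integral converges for some $\lambda$.

\begin{theo}\label{t1}
Suppose that $\kappa(\varphi,\psi)<\infty$ and put $K=A\kappa(\varphi,\psi)$. For every $(T,d,m)$ there is a probability measure $\nu$, concentrated on a countable subset of $T\times T$, such that each continuous $f$ satisfies
\begin{equation}\label{e:main}
\|f\|_\tau\ls K|f^d|^\nu_\psi ,
\end{equation}
and, if $\psi\in\nabla'$,
\begin{equation}\label{e:modular}
\psi_+\Big(\frac{\|f\|_\tau}{2rK}\Big)\ls\int_{T\times T}\psi_+(f^d)\,d\nu .
\end{equation}
The same holds almost surely for each process which is continuous in probability.
\end{theo}

\begin{colo}\label{c1}
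If $\kappa(\varphi,\psi)<\infty$ and $X$ has $\psi$-bounded increments, then $\E\|X\|_\tau\ls2K$. If moreover $\psi\in\nabla'$, then $\E\psi(\|X\|_\tau/(4rK))\ls1$.
\end{colo}
\begin{proof}
The process is continuous in probability, and $V=\int\psi(X^d)d\nu$ has mean at most $1$. The first claim follows from $|X^d|^\nu_\psi\ls1+V$. By (\ref{e:modular}), $\psi(\|X\|_\tau/(2rK))\ls1+V$, and convexity gives the second.
\end{proof}

Neither the condition nor the order of the constant can be improved, for any pair of Young functions.

\begin{theo}\label{t2}
{\rm(i)} For each $\lambda_0<\kappa(\varphi,\psi)$ there is a finite space $(T,d,m)$ and a bounded process with $\psi$-bounded increments such that $\|X\|_\tau\gs\lambda_0/A$ on every path.

{\rm(ii)} If $\kappa(\varphi,\psi)=\infty$, there is a countable compact space $(T,d,m)$ with $\tau_{m,\varphi}$ bounded, and a process with $\psi$-bounded increments and continuous paths, such that $\|X\|_\tau=\infty$ on every path.
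\end{theo}

In particular we can describe the exact range of the inequality which is the subject of \cite{KR} and \cite{B}.

\begin{colo}\label{c2}
There is a constant $K$ such that
$$
\E\sup_{s,t\in T}\varphi\Big(\frac{|X(s)-X(t)|}{K\tau_{m,\varphi}(s,t)}\Big)\ls1
$$
for all $(T,d,m)$ and all processes with $\varphi$-bounded increments if and only if $\kappa(\varphi,\varphi)<\infty$ and $\varphi\in\nabla'$.
\end{colo}
\begin{proof}
By Corollary \ref{c1} and Theorem \ref{t2}, only the necessity of $\nabla'$ remains. Let $x,y\gs1$. Take $M=\lceil2\varphi(x)\rceil$ points at mutual distance $1$, with the uniform measure. Then $\tau(s,t)=\varphi^{-1}(M)\ls3x$ for $s\neq t$. With probability $1/\varphi(y)$ let $X$ be $6Kxy$ times the indicator of a uniformly chosen point, and otherwise let $X=0$. Then $\E\varphi(\|X\|_\tau/K)\gs\varphi(2y)/\varphi(y)\gs2$, so the increments of $X$ are not $\varphi$-bounded. This means that $\varphi(6Kxy)>M\varphi(y)/2\gs\varphi(x)\varphi(y)$.
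\end{proof}

\begin{rema}
The condition $\kappa(\varphi,\psi)<\infty$ lies strictly between ``(\ref{e:conv}) and (\ref{e:dini})'' and (\ref{e:dini}) alone, even for $\psi=\varphi\in\nabla'$. See Lemma \ref{l:compare} and Examples \ref{x1} and \ref{x2}. For $\psi(x)=x^p$, $p\gs1$, it reads $\int_1^\infty\varphi(x)x^{-p-1}dx<\infty$, with no regularity required of $\varphi$.
\end{rema}

\begin{rema}
Theorem 2 of \cite{B} says that, under (\ref{e:dini}) with $\psi=\varphi$, any metric with respect to which all separable processes with $\varphi$-bounded increments are a.s.\ Lipschitz dominates a multiple of some $\tau_{m,\varphi}$. Since $\kappa(\varphi,\varphi)<\infty$ implies (\ref{e:dini}), minorizing metrics are optimal moduli of continuity whenever they are moduli of continuity on all spaces.
\end{rema}

Finally we determine the worst case distribution of the H\"older norm. The upper bound needs only a tail estimate, which is weaker than $\psi$-boundedness of increments.

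\begin{theo}\label{t3}
Let $\kappa(\varphi,\psi)<\infty$ and $0<p\ls1$. If
\begin{equation}\label{e:tail}
\P(X^d(s,t)>y)\ls1/\psi(y)\quad\mbox{for all } s,t\in T,\ y>0,
\end{equation}
then
$$
\P\big(\|X\|_\tau>A\kappa(\varphi,p\psi)\big)<p .
$$
Conversely, on some finite space $(T,d,m)$ there is a process with $\psi$-bounded increments such that
$$
\P\big(\|X\|_\tau\gs A^{-1}\kappa(\varphi,p\psi)\big)\gs p .
$$
\end{theo}

Note that $\kappa(\varphi,p\psi)\ls\kappa(\varphi,\psi)/p$, because $p\psi(y/p)\gs\psi(y)$. Theorem \ref{t3} decides, up to universal constants, which weak type estimates hold for $\|X\|_\tau$. For $\psi\neq\varphi$ we do not claim that $\nabla'$ is necessary for the strong type estimate (\ref{e:modular}).

The proofs reduce the problem to the Lipschitz constant of a process on an $n$-point space, whose worst order turns out to be $\wt\psi^{-1}(n)$ rather than $\psi^{-1}(n)$. Several tools are borrowed. The radii $r_k$ come from \cite{T90,B06,B}. Ball growing is the standard way to build graph spanners \cite{Aw,PS}. Talagrand \cite[Appendix B.2]{T14} uses it to bound moduli of continuity, with an additional logarithmic factor; see also \cite{KU}. The passage from one scale to all scales through nested nets is also known in the theory of spanners; see \cite{HM} and \cite[Section 4]{KP}. The greedy construction of graphs without short cycles goes back to Erd\H{o}s and Sachs \cite{ES}. What we add is to weight the edges of a spanner according to their depth, which produces the geometric mean, and to build processes for which this bound is attained.

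\section{Notation and Preliminaries}

\noindent{\bf Young functions}
\smallskip

\noindent
We write
$$
b=\log_+\psi,\qquad \beta=\log\wt\psi,\qquad \Gamma(x)=x\big(\beta(x)-\beta(x/2)\big).
$$
The functions $b$ and $\beta$ are nondecreasing, vanish on $(0,1]$, and satisfy $\beta\ls b$.

\begin{lema}\label{l:gamma}
The function $\Gamma$ is nondecreasing, $\Gamma(x)\gs x/6$ for $x\gs4$, and
\begin{equation}\label{e:defect}
\int_0^\infty\big(\log R+\beta(x)-b(y)\big)_+dy\ls\Gamma(x)+Rx\log R\quad\mbox{for } x,R\gs1 .
\end{equation}
\end{lema}
\begin{proof}
Since $b(x/2)$ is a median of $b$ on $[0,x]$,
$$
\Gamma(x)=\int_{x/2}^xb-\int_0^{x/2}b=\int_0^x|b-b(x/2)|=\min_{c\in\mathbb R}\int_0^x|b-c| .
$$
Hence $\Gamma$ is nondecreasing. For $1\ls y\ls x/2$ we have $b(y+x/2)\gs b(2y)\gs b(y)+\log2$. So $\Gamma(x)\gs(x/2-1)\log2\gs x/6$ for $x\gs4$. As $\beta(x)$ is the mean of $b$ on $[0,x]$,
$$
\int_0^\infty(\beta(x)-b)_+=\frac12\int_0^x|b-\beta(x)|\ls\min_c\int_0^x|b-c|=\Gamma(x).
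$$
This gives (\ref{e:defect}), because the integrand there vanishes for $y\gs Rx$.
\end{proof}

It is convenient to work with the series
$$
\sigma(\lambda):=\sum_{k\gs0}\frac{\varphi(2^k)}{\wt\psi(\lambda2^k)} .
$$
Let $\kappa=\kappa(\varphi,\psi)$ and let $I(\lambda)$ be the integral in its definition. Monotonicity gives $\sigma(2\lambda)\log2\ls I(\lambda)\ls\sigma(\lambda/2)$. For $\lambda<1$ we have $I(\lambda)\gs1/\lambda-1$, so $\kappa\gs1/2$. By Lemma \ref{l:gamma}, $\wt\psi(2x)\gs e^{1/6}\wt\psi(x)$ for $x\gs2$, and hence $\sigma(2\lambda)\ls e^{-1/6}\sigma(\lambda)$ for $\lambda\gs2$. We iterate this, starting from $\sigma(4\kappa)<2$ and from $\sigma(\lambda_0/2)>1$ respectively, and obtain
\begin{align}
\sigma(2^{44}\kappa)&<2e^{-7}<1/300 &&\mbox{if }\kappa<\infty,\label{e:small}\\
\sigma(2^{-61}\lambda_0)&>e^{10}>22000 &&\mbox{if }2^{64}\ls\lambda_0<\kappa.\label{e:large}
\end{align}

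The next lemma and the two examples compare our condition with that of \cite{B}. They are not used in the proofs of the theorems.

\begin{lema}\label{l:compare}
If $\kappa(\varphi,\psi)<\infty$, then (\ref{e:dini}) holds. The converse is true if one of the functions $\varphi,\psi$ has the property (\ref{e:conv}).
\end{lema}
\begin{proof}
The first claim follows from $\wt\psi\ls\psi$ on $[1,\infty)$. Suppose that a normalized $\theta$ has the property (\ref{e:conv}). Let $G$ vanish on $(-\infty,0]$ and interpolate linearly the values $G(k\log R)=\log\theta(R^k)$. Then $G$ is convex and
$$
G(u-\log R)\ls\log_+\theta(e^u)\ls G(u+\log R).
$$
Since $\int_0^1\log z\,dz=-1$, Jensen's inequality yields $\wt\theta(eR^2x)\gs\theta(x)$. This settles the case $\theta=\psi$. For $\theta=\varphi$ put $q(y)=\max\{1,\varphi(y)\}/\max\{1,\psi(Cy)\}$. The geometric mean is at most the arithmetic one, so
$$
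\int_1^\infty\frac{\wt\varphi(x)}{\wt\psi(Cx)}\frac{dx}x\ls\int_1^\infty\int_0^xq(y)\,dy\,\frac{dx}{x^2}\ls1+\int_1^\infty q(y)\frac{dy}y<\infty .
$$
It remains to use $\varphi(x)\ls\wt\varphi(eR^2x)$.
\end{proof}

\begin{exam}[Condition (\ref{e:conv}) cannot be deleted]\label{x1}
Let $\gamma(x)=1$ for $x<e^2$, and $\gamma(x)=2^j$ for $2^j\ls\log x<2^{j+1}$, $j\gs1$. Put $F(x)=x^{\gamma(x)}$ and $\varphi(x)=\int_0^xF(y)\,dy/y$. As $F(y)/y$ is nondecreasing, $\varphi$ is a normalized Young function and $F(x/2)\ls\varphi(x)\ls F(x)$. For $x,y\gs1$ we have $F(x)F(y)\ls F(xy)$ and $F(ex)\gs\sqrt x\,F(x)$. Thus $\varphi\in\nabla'$, and (\ref{e:dini}) holds with $\psi=\varphi$.

Now fix $C\gs1$ and let $u=2^j$ be large. Then $\log_+F\ls u^2/2$ on $(0,e^u)$, and $\log F\ls u(u+\log C)$ on $[e^u,Ce^u]$. Hence
$$
\log\wt\varphi(Ce^u)\ls u^2-\frac{u^2}{2C}+u\log C,\qquad\mbox{while}\quad\log\varphi(2e^u)\gs u^2 .
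$$
Integrating over $[2e^u,4e^u]$ we see that $\kappa(\varphi,\varphi)=\infty$.
\end{exam}

\begin{exam}[Condition (\ref{e:conv}) is not necessary]\label{x2}
Let $g(u)=u^2+u^{3/2}\sin\sqrt u$. For large $u$ we have $u\ls g'(u)\ls3u$ and $g''(u)=O(\sqrt u)$, and $g(u)/u$ increases. So there is a normalized Young function $\varphi\in\nabla'$ equal to $e^{g(\log x)}$ for large $x$. For large $u$,
$$
\log\wt\varphi(e^{u+4})\gs g(u+4)-3(u+4)\gs g(u)+u-12,
$$
whence $\kappa(\varphi,\varphi)<\infty$.

On the other hand, no $\theta$ with $\varphi(x/c)\ls\theta(x)\ls\varphi(cx)$ for large $x$ has the property (\ref{e:conv}). Otherwise $g$ would differ from a convex function by $O(u)$. But at $u=(2\pi n+\pi/2)^2$ the second difference of $g$ with step $2\pi\sqrt u$ equals $-(4+o(1))u^{3/2}$.
\end{exam}

\medskip
\noindent{\bf The main construction}
\smallskip

\noindent
For a finite metric space $S$ we write $\Lip_S(f)=\max_{S\times S}f^d$. A maximum over the empty set is $0$.

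\begin{lema}\label{l:ball}
Let $D>1$. A finite graph with vertex set $W$ contains sets of edges $E_0,E_1,\dots$ such that $|E_j|\ls D^{1-j}|W|$ and, for each function $f$ and each edge $\{s,t\}$,
$$
|f(s)-f(t)|\ls2\sum_{j\gs0}\max_{\{u,v\}\in E_j}|f(u)-f(v)| .
$$
\end{lema}
\begin{proof}
We use induction on $|W|$. Fix a vertex $z$ and let $B_i$ be the ball of radius $i$ around $z$ in the graph distance. Let $l\gs0$ be the least integer with $|B_{l+1}|\ls D|B_l|$. For $1\ls i\ls l+1$ and each vertex at distance $i$ from $z$, choose an edge joining it to a vertex at distance $i-1$, and put this edge into $E_{l+1-i}$. For $j\ls l$ the set $E_j$ receives at most $|B_{l+1-j}|\ls D^{1-j}|B_l|$ edges, by the choice of $l$.

An edge which meets $B_l$ has both ends in $B_{l+1}$. Each end is joined to $z$ by a path using at most one edge for each $j$, so the inequality holds for this edge. For the other edges, add the sets given by the induction hypothesis for the graph induced on $W\setminus B_l$.
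\end{proof}

\begin{lema}\label{l:scales}
Let $D>1$. In a finite metric space $S$ there are sets of pairs $E_0,E_1,\dots$ such that $|E_j|\ls8D^{1-j}|S|$ and, for each $f$,
$$
\Lip_S(f)\ls24\sum_{j\gs0}\max_{E_j}f^d .
$$
\end{lema}
\begin{proof}
For $i\in\mathbb Z$ let $P_i=S$ if $2^i$ is less than all nonzero distances in $S$. For larger $i$ let $P_i$ be a maximal subset of $P_{i-1}$ with mutual distances greater than $2^i$. Let $G_i$ be the graph which joins distinct points of $P_i$ at distance at most $2^{i+3}$, and let $W_i$ be the set of its nonisolated vertices.

Assign to each point of $W_i\cap P_{i+4}$ one of its neighbours in $G_i$. Distances in $P_{i+4}$ exceed $2^{i+4}$, so this map is injective and its values lie in $P_i\setminus P_{i+4}$. Hence $|W_i|\ls2|P_i\setminus P_{i+4}|$ and $\sum_i|W_i|\ls8|S|$. Apply Lemma \ref{l:ball} to each $G_i$ restricted to $W_i$, and take unions over $i$. We get sets $E_j$ of the required size such that the increment of $f$ along any edge of $G_i$ is at most $2^{i+3}H$, where $H=2\sum_j\max_{E_j}f^d$.

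Given $s\neq t$, choose $s_l\in P_l$ with $s_l=s$ for small $l$ and $d(s_{l-1},s_l)\ls2^l$. Choose $t_l$ in the same way. The points $s_{l-1},s_l$ are equal or adjacent in $G_{l-1}$, and $d(s,s_l)\ls2^{l+1}$. If $2^{i+1}<d(s,t)\ls2^{i+2}$, then $s_i,t_i$ are equal or adjacent in $G_i$. Therefore
$$
|f(s)-f(t)|\ls2^{i+3}H+2\sum_{l\ls i}2^{l+2}H=3\cdot2^{i+3}H\ls12H\,d(s,t).
$$
This is the assertion.
\end{proof}

The geometric mean enters through the following statement, in which no Young function appears.

\begin{prop}\label{p:finite}
Let $S$ be a metric space with at most $n$ points. There is a probability measure $\mu$ on $S\times S$ such that for each $f$ and $x>0$
$$
\frac1x\int_0^x\log\frac1{\mu(f^d>y)}\,dy\gs\log(150n)\quad\mbox{implies}\quad\Lip_S(f)\ls240x .
$$
\end{prop}
\begin{proof}
For $a=1,2,\dots$ let $E^a_j$ be the sets from Lemma \ref{l:scales} with $D=e^a$. Give each pair in $E_j^a$ the mass $e^{a(j/2-2)}/(12n)$, and add these masses over $a$ and $j$. The total is at most
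$$
\frac23\sum_{a\gs1}e^{-a}\sum_{j\gs0}e^{-j/2}<1 .
$$
Let $\mu$ be any probability measure dominating this sum.

Put $L=\log(12n)$ and $\ell(y)=-\log\mu(f^d>y)$, so that $\ell$ is nonnegative and nondecreasing. If $y<\max_{E^a_j}f^d$, then $\ell(y)\ls L+a(2-j/2)$, that is, $j\ls4+2(L-\ell(y))/a$. Counting such $j$ and integrating in $y$, we get for every $a$
\begin{equation}\label{e:layer}
\Lip_S(f)\ls24\sum_j\max_{E^a_j}f^d\ls24\int_0^\infty\Big(5+\frac{2(L-\ell(y))}a\Big)_+dy .
\end{equation}
If $\ell(x)=\infty$, the integral is at most $(5+2L/a)x$, and we let $a\to\infty$.

Suppose that $\ell(x)<\infty$. By assumption the mean of $\ell$ on $[0,x]$ is at least $L+5/2$, and so is $\ell(x)$. Take $a=\lfloor2(\ell(x)-L)/5\rfloor\gs1$. The integrand in (\ref{e:layer}) is then at most $(2/a)(\ell(x)-\ell(y))_+$. Hence the integral is at most $(2x/a)(\ell(x)-L)\ls5x(a+1)/a\ls10x$.
\end{proof}

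We now pass from $(T,d,m)$ to finite spaces.

\begin{lema}\label{l:nets}
There are sets $S_0\subset S_1\subset\dots\subset T$, depending only on $(T,d,m)$ and $\varphi$, such that $|S_k|\ls2\varphi(2^k)$ and, for each continuous $f$,
$$
\|f\|_\tau\ls\Lambda(f):=42\sup_{k\gs0}2^{-k}\Lip_{S_k}(f).
$$
If a process $X$ is continuous in probability, then $\|X\|_\tau\ls\Lambda(X)$ almost surely.
\end{lema}
\begin{proof}
Let $r_k(x)=\min\{\va\gs0:\ m(B(x,\va))\gs1/\varphi(2^k)\}$ and $B_k(x)=B(x,r_k(x))$. Fix $k$ and $\eta>0$. We select points one at a time. Among the points whose ball $B_k$ misses all balls selected so far, we take one at which $r_k$ is within $\eta$ of its infimum. The selected balls are disjoint, so this stops after at most $\varphi(2^k)$ steps.

Given $x$, let $z$ be the first selected point whose ball meets $B_k(x)$. Then $r_k(z)\ls r_k(x)+\eta$ and $d(x,z)\ls2r_k(x)+\eta$. Letting $\eta\to0$ and using compactness, we get a set $T_k$ with $|T_k|\ls\varphi(2^k)$ such that each $x$ has a point $x_k\in T_k$ with $d(x,x_k)\ls2r_k(x)$. Put $S_k=T_0\cup\dots\cup T_k$. Then $|S_k|\ls2\varphi(2^k)$ by convexity.

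Let $\delta=d(s,t)>0$ and $\tau(s,t)<\infty$. For $\va<r_k(x)$ we have $\varphi^{-1}(1/m(B(x,\va)))\gs2^k$. Summing a geometric series and integrating over $(0,\delta)$ gives
$$
\sum_{k\gs0}2^k\min\{r_k(x),\delta\}\ls2\tau(s,t)\quad\mbox{for } x=s,t .
$$
In particular $s_k\to s$ and $t_k\to t$. Let $c\gs0$ be the least integer with $r_c(s),r_c(t)\ls\delta$. The same pointwise bound shows that $2^c\delta\ls2\tau(s,t)$; for $c=0$ use $\tau\gs d$. Since $d(s_c,t_c)\ls5\delta$ and $d(x_k,x_{k+1})\ls4r_k(x)$, for $l\gs c$ we obtain
$$
|f(s_l)-f(t_l)|\ls\frac{\Lambda(f)}{42}\Big(5\cdot2^c\delta+8\sum_{x=s,t}\sum_{k\gs c}2^kr_k(x)\Big)\ls\Lambda(f)\tau(s,t).
$$
This holds for an arbitrary function $f$. Now let $l\to\infty$.
\end{proof}

\begin{rema}\label{r:mod}
All our upper bounds are proved for the random variable $\Lambda(X)$, which is therefore a.s.\ finite. On the event $\Lambda(X)<\infty$, replace $X(x)$ by $\lim_kX(x_k)$ at each point $x$ with $\sum_k2^kr_k(x)<\infty$. This modification satisfies $|X(s)-X(t)|\ls\Lambda(X)\tau(s,t)$ simultaneously for all pairs with $\tau(s,t)<\infty$.
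\end{rema}

\section{Proof of Theorem 1}

Let $\lambda=2^{44}\kappa(\varphi,\psi)$, $K=42\cdot240\lambda$ and
$$
w_k=\frac{300\,\varphi(2^k)}{\wt\psi(\lambda2^k)} .
$$
By (\ref{e:small}), $\sum_kw_k<1$. Let $\mu_k$ be given by Proposition \ref{p:finite} for $S_k$ and $n=2\varphi(2^k)$. Thus for every $f$
\begin{equation}\label{e:level}
\int_0^1\log\frac1{\mu_k(f^d>\lambda2^kz)}\,dz\gs\log w_k+\beta(\lambda2^k)
\quad\mbox{implies}\quad\Lip_{S_k}(f)\ls240\lambda2^k .
\end{equation}
Let $\nu$ be the normalization of $\sum_kw_k\mu_k$, so that $\nu\gs w_k\mu_k$ for each $k$.

Suppose that $\int\psi(f^d)d\nu\ls1$. Chebyshev's inequality and $w_k\ls1$ give
$$
\mu_k(f^d>y)\ls\frac1{w_k\max\{1,\psi(y)\}}=\frac{e^{-b(y)}}{w_k}.
$$
So the premise of (\ref{e:level}) holds for all $k$, and $\Lambda(f)\ls K$. By homogeneity, $\Lambda(f)\ls K|f^d|^\nu_\psi$ for every function $f$. Together with Lemma \ref{l:nets} this proves (\ref{e:main}), for functions and for processes.

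Now let $\psi\in\nabla'$ and $V=\int\psi(f^d)d\nu<\infty$. Put $a=\psi^{-1}(\max\{V,1\})\gs1$. Considering separately $y<ra$ and $y\gs ra$, we see that $\psi(y/(ra))\ls1+\psi(y)/\psi(a)$. Hence $|f^d|^\nu_\psi\ls2ra$, and
$$
\psi_+\Big(\frac{\Lambda(f)}{2rK}\Big)\ls\psi_+(a)=(V-1)_+\ls\int\psi_+(f^d)\,d\nu .
$$
This proves (\ref{e:modular}).\qed

\section{Proof of Theorem 2}

We first show that the geometric mean is attained on a single graph. Then we place such graphs at successive scales of one space. Finally we choose the scales.

\begin{lema}\label{l:girth}
Let $\theta$ be a Young function, not necessarily normalized. Let $M\gs2$ be an integer and let $x>0$ satisfy $\wt\theta(x)\ls M$. There is an $M$-point metric space $V$, with nonzero distances at least $1$, and a process $Y$ on $V$ with values in $[0,x]$ and $\theta$-bounded increments, such that each path satisfies $|Y(s)-Y(t)|\gs x/210$ for some $s,t$ at distance $1$.
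\end{lema}
\begin{proof}
Put $h=x/7$, $u=\log M$ and $v=\log_+\theta(h)-u$. We construct a process $Y_0$ with values in $[0,h]$ and $\E\theta(Y_0^d)\ls30$ for all pairs, such that each path has an increment $h$ over a distance $1$. Then $Y=Y_0/30$ is as required.

If $v<1$, then $\theta(h)\ls eM$. Let all nonzero distances be $1$, and let $Y_0$ be $h$ times the indicator of a uniformly chosen point. Then $\E\theta(Y_0^d)\ls2e$.

Assume that $v\gs1$. The function $\log_+\theta-u$ has nonpositive integral over $[0,7h]$, and it is at least $v$ on $[h,7h]$. Hence $\int_0^h(u-\log_+\theta)\gs6hv$. It follows that $u\gs6v$ and
$$
\int_0^u\theta^{-1}(e^w)\,dw=\int_0^\infty(u-\log_+\theta(y))_+\,dy\gs6hv .
$$
Let $D=\lceil e^v\rceil$ and $g=\lfloor u/(3v)\rfloor$. Then $3\ls D\ls e^{2v}$ and $g\gs\max\{2,u/(6v)\}$. Put $h_i=\theta^{-1}(Me^{-3vi})$ for $0\ls i<g$. Since $\theta^{-1}$ is increasing,
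\begin{equation}\label{e:height}
\sum_{i<g}h_i\gs\frac1{3v}\int_{u-3vg}^u\theta^{-1}(e^w)\,dw\gs\frac gu\int_0^u\theta^{-1}(e^w)\,dw\gs h .
\end{equation}

Take an edge-maximal graph $G$ on $M$ vertices with degrees at most $D$ and no cycle of length at most $g$. Its balls of radius $i$ have at most $2D^i$ vertices. Two vertices of degree less than $D$ are at distance at most $g-1$, since otherwise we could join them. The number of such vertices is thus at most $2D^{g-1}\ls\frac23M^{2/3}\ls M/2$. Therefore $G$ has at least $MD/4$ edges.

Choose an edge $\xi=\{s,t\}$ uniformly at random, the end $s$ of each edge being fixed in advance. Let $\rho(z)\in[0,\infty]$ be the distance from $s$ to $z$ in $G$ with $\xi$ removed, and define
$$
Y_0(z)=\min\Big\{h,\sum_{\rho(z)\ls i<g}h_i\Big\}.
$$
There are no short cycles, so $\rho(t)\gs g$ and $Y_0(t)=0$. By (\ref{e:height}), $Y_0(s)=h$.

Fix an edge $\{z,z'\}$. It equals $\xi$ with probability at most $4/(MD)$. If it differs from $\xi$, the increment of $Y_0$ along it vanishes unless $\{\rho(z),\rho(z')\}=\{i,i+1\}$ for some $i<g$, and then it is at most $h_i$. In this case $s$ lies within distance $i$ of $z$ or $z'$ in $G$. This leaves at most $4D^{i+1}$ choices of $\xi$, so it has probability at most $16D^i/M$. As $\theta(h)=Me^v\ls MD$, we get
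$$
\E\theta(|Y_0(z)-Y_0(z')|)\ls4+16\sum_{i\gs0}D^ie^{-3vi}\ls4+\frac{16}{1-e^{-1}}<30 .
$$
Let $d$ be the graph distance truncated at a level $L\gs1$ with $\theta(h/L)\ls1$. The bound $\E\theta(Y_0^d)\ls30$ extends to pairs with $d<L$ by convexity along a shortest path. For pairs with $d=L$ it is trivial.
\end{proof}

\begin{lema}\label{l:stack}
Let $1=N_0<N_1<\dots<N_q$ be powers of $2$. Suppose that $x_i,p_i>0$ satisfy $\sum_{i=1}^qp_i\gs1$ and
\begin{equation}\label{e:room}
\int_0^1\log\max\{N_{i-1},p_i\psi(x_iz)\}\,dz\ls\log N_i,\qquad1\ls i\ls q .
\end{equation}
Then there is a finite space $(T,d,m)$ and a bounded process with $\psi$-bounded increments such that on every path
$$
\|X\|_\tau\gs\min_i\frac{x_i}{840\,\varphi^{-1}(N_i)} .
$$
\end{lema}
\begin{proof}
By (\ref{e:room}), Lemma \ref{l:girth} applies with $\theta=p_i\psi/N_{i-1}$, $M=N_i/N_{i-1}$ and $x=x_i$. It gives a space $(V_i,d_i)$ and a process $Y_i$. Choose $\va_1,\dots,\va_q>0$ such that
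$$
\va_{i+1}\big(x_{i+1}+\varphi^{-1}(N_q)\,\diam V_{i+1}\big)\ls\va_i .
$$
Let $T=V_1\times\dots\times V_q$, with the uniform measure $m$ and the metric $d(s,t)=\max_i\va_id_i(s_i,t_i)$. If $s$ and $t$ first differ in the coordinate $i$, then $d(s,t)=\va_id_i(s_i,t_i)$.

Let $Z$ be uniform on $T$ and let $\iota$ be a random index with $\P(\iota=i)\ls p_i$. Take $Z,\iota,Y_1,\dots,Y_q$ independent, and put
$$
X_0(s)=\va_\iota Y_\iota(s_\iota)\,1\{s_j=Z_j\mbox{ for all }j<\iota\}.
$$
Let $s,t$ first differ in the coordinate $i$, and consider $\E\psi(X_0^d(s,t))$. The event $\iota<i$ contributes nothing. The event $\iota=i$ contributes at most $(p_i/N_{i-1})\E\psi(Y_i^{d_i}(s_i,t_i))\ls1$. If $\iota>i$, then $0\ls X_0\ls\va_i\ls d(s,t)$, so this event contributes at most $1$. Thus $X=X_0/2$ has $\psi$-bounded increments.

On the event $\iota=i$ there are $s,t$, equal to $Z$ outside the coordinate $i$, with $d(s,t)=\va_i$ and $|X(s)-X(t)|\gs\va_ix_i/420$. Every ball has measure at least $1/N_q$. A ball of radius at least $\va_i/\varphi^{-1}(N_q)$ contains all points which share the first $i$ coordinates of its centre, so it has measure at least $1/N_i$. Hence $\tau(s,t)\ls\va_i+\va_i\varphi^{-1}(N_i)\ls2\va_i\varphi^{-1}(N_i)$.
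\end{proof}

The term $N_{i-1}$ in (\ref{e:room}) prevents us from using all terms of the series $\sigma$. The next lemma selects enough of them.

\begin{lema}\label{l:select}
Let $\lambda\gs4$ and $\sigma(2\lambda)>22000$. Put $y_k=\lambda2^k$ and $\pi_k=\varphi(2^k)/\wt\psi(y_k)$. There is a finite set $J$ of nonnegative integers such that $\sum_{k\in J}\pi_k\gs1$, $\pi_k\gs2^{-k/2}$ for $k\in J$, and for $j<k$ in $J$
$$
k-j\gs12,\qquad\Gamma(y_j)\ls\tfrac12\Gamma(y_k),\qquad\pi_j\ls2^{(k-j)/2}\pi_k .
$$
\end{lema}
\begin{proof}
By the definition and monotonicity of $\Gamma$,
$$
\sigma(2\lambda)=\sum_k\pi_k\exp\Big(-\frac{\Gamma(2y_k)}{2y_k}\Big)\ls\sum_k\pi_k\frac{2y_k}{\Gamma(y_k)} .
$$
For $l\in\mathbb Z$ let $Q_l=\{k:\ 2^l\ls\Gamma(y_k)<2^{l+1}\}$. By Lemma \ref{l:gamma}, $y_k<12\cdot2^l$ for $k\in Q_l$. So $Q_l$ is finite and $\sum_{k\in Q_l}2y_k/\Gamma(y_k)\ls48$. From each nonempty $Q_l$ take an index with the largest $\pi_k$. Finitely many of these indices already have $\sum\pi_k>450$.

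Divide them into $24$ classes according to $l$ modulo $2$ and $k$ modulo $12$, and keep a class with $\sum\pi_k>18$. It satisfies the first two displayed conditions.

Next keep only those $k$ for which $2^{k/2}\pi_k\gs2^{j/2}\pi_j$ for all $j<k$ in the class. This ensures the third condition. A discarded $k$ has $\pi_k\ls2^{-(k-j)/2}\pi_j$, where $j$ is the last index kept before $k$. As $12$ divides $k-j$, at least half of the sum remains. Finally, removing the indices with $\pi_k<2^{-k/2}$ costs less than $4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
(i) On a two-point space with the uniform measure, a deterministic $X$ whose increment equals the distance has $\|X\|_\tau=1/\varphi^{-1}(2)\gs1/2$. So we may assume that $\lambda_0\gs2^{64}$. Put $\lambda=2^{-62}\lambda_0$. By (\ref{e:large}), Lemma \ref{l:select} gives a set $J=\{k_1<\dots<k_q\}$. Let $p_i=\pi_{k_i}$ and $x_i=y_{k_i}/2$, and let $N_i$ be the power of $2$ with
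$$
2\varphi(2^{k_i})\ls N_i<4\varphi(2^{k_i}).
$$
The numbers $N_0=1,N_1,\dots,N_q$ are strictly increasing.

We check (\ref{e:room}). Let $i\gs2$, $k=k_i$, $j=k_{i-1}$ and $R=2^{2+(k-j)/2}$. Then
$$
N_{i-1}\ls4\pi_j\wt\psi(y_j)\ls\pi_kR\,\wt\psi(y_j).
$$
By (\ref{e:defect}) and $2\Gamma(y_j)\ls\Gamma(y_k)$, the left side of (\ref{e:room}) is at most
\begin{align*}
&\log\pi_k+\frac2{y_k}\int_0^{y_k/2}\max\{\log R+\beta(y_j),b(y)\}\,dy\\
&\qquad\ls\log\pi_k+\beta(y_k/2)+\frac2{y_k}\big(\Gamma(y_j)+Ry_j\log R\big)\\
&\qquad\ls\log\pi_k+\beta(y_k)+\frac{2y_j}{y_k}R\log R .
\end{align*}
The first two terms add up to $\log\varphi(2^k)$. The last one equals $2^{3-a}(2+a)\log2$ with $a=(k-j)/2\gs6$, so it is at most $\log2$. This proves (\ref{e:room}) for $i\gs2$.

For $i=1$ and $k=k_1$, repeat the computation with $1$ in place of $y_j$ and with $R=2^{k/2}$. Here $N_0\ls\pi_kR$ and $\beta(1)=\Gamma(1)=0$. The last term is at most $2^{-1-k/2}(k/2)\log2\ls\log2$, so (\ref{e:room}) holds again.

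Since $\varphi^{-1}(N_i)\ls4\cdot2^{k_i}$, Lemma \ref{l:stack} gives a process with $\|X\|_\tau\gs\lambda/6720$.

\smallskip
(ii) By (i) there are finite spaces $(T_j,d_j,m_j)$, $j\gs1$, with uniform measures and minorizing metrics $\tau_j$, and independent bounded processes $X_j$ with $\psi$-bounded increments, such that $\|X_j\|_{\tau_j}\gs4^j$. These properties persist if $d_j$ and $X_j$ are multiplied by the same positive number. So we may assume that $\diam T_j$ and $|X_j|$ are at most $a_j=4^{-j}/\varphi^{-1}(|T_j|)$.

Let $T$ be the disjoint union of the $T_j$ and one more point $o$. Keep the metric $d_j$ on $T_j$. For $s\in T_j$ and $t\in T_l$, $l\neq j$, put $d(o,s)=a_j$ and $d(s,t)=a_j+a_l$. Then $T$ is compact. Let
$$
m=\tfrac12\delta_o+\sum_{j\gs1}2^{-j-1}m_j,\qquad X(o)=0,\qquad X=X_j\ \mbox{ on }T_j .
$$
The paths of $X$ are continuous. Its increments are $\psi$-bounded, because $X^d\ls1$ on pairs not contained in a single $T_j$.

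For $s\in T_j$ the integral of $\varphi^{-1}(1/m(B(s,\va)))$ over $(0,a_j)$ is at most $1$, and larger balls contain $o$. Thus $\tau\ls1+2\,\diam T$. Finally $\tau\ls2^{j+1}\tau_j$ on $T_j\times T_j$, so $\|X\|_\tau\gs2^{j-1}$ for every $j$.
\end{proof}

\section{Proof of Theorem 3}

We keep the notation of Section 3 and first show that (\ref{e:tail}) implies
\begin{equation}\label{e:one}
\P(\Lambda(X)>K)<1,\qquad\mbox{where } K=A\kappa(\varphi,\psi).
\end{equation}
Let $\Omega_k=\{\Lip_{S_k}(X)>240\lambda2^k\}$ and suppose that $q_k=\P(\Omega_k)>0$. By (\ref{e:tail}),
$$
\E\big(\mu_k(X^d>y)\,\big|\,\Omega_k\big)\ls e^{-b(y)}/q_k .
$$
Jensen's inequality and Fubini's theorem give
$$
\E\Big(\int_0^1\log\frac1{\mu_k(X^d>\lambda2^kz)}\,dz\,\Big|\,\Omega_k\Big)\gs\log q_k+\beta(\lambda2^k).
$$
By (\ref{e:level}), on $\Omega_k$ the integral is less than $\log w_k+\beta(\lambda2^k)$. Hence $q_k\ls w_k$. Since $\sum_kw_k<1$, we obtain (\ref{e:one}).

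Now let $0<p\ls1$, $a=\psi^{-1}(1/p)$ and $\psi_p(y)=p\psi(ay)$. This is a normalized Young function, and $\kappa(\varphi,p\psi)=a\kappa(\varphi,\psi_p)<\infty$. Suppose that the event
$$
\Omega'=\{\Lambda(X)>A\kappa(\varphi,p\psi)\}=\{\Lambda(X/a)>A\kappa(\varphi,\psi_p)\}
$$
has probability at least $p$. Under $\P(\cdot\,|\,\Omega')$ the process $X/a$ then satisfies (\ref{e:tail}) with $\psi_p$ in place of $\psi$. The functional $\Lambda$ does not depend on $\psi$, so (\ref{e:one}) gives $\P(\Omega'|\Omega')<1$, which is absurd. Thus $\P(\Omega')<p$. By (\ref{e:tail}) the process is continuous in probability, and Lemma \ref{l:nets} yields the upper bound.

For the converse, apply Theorem \ref{t2}(i) to $(\varphi,\psi_p)$ with $\lambda_0=\kappa(\varphi,\psi_p)/2$, and call the resulting process $Y$. Let $X=aY$ on an independent event of probability $p$, and $X=0$ otherwise. Then $\E\psi(X^d)=\E\psi_p(Y^d)\ls1$ for all pairs, and with probability $p$ we have $\|X\|_\tau\gs\kappa(\varphi,p\psi)/(2A)$. It remains to enlarge $A$.\qed

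\end{document}
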